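# The Liouville–Riemann–Roch equality on abelian coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Kha and P. Kuchment proved a Riemann–Roch type inequality for polynomially growing solutions of periodic elliptic equations with prescribed zeros and poles. They assumed a finite Fermi surface, an integrability condition on the dispersion relation, and a restricted range of growth rates. We prove an equality that holds for every periodic elliptic operator, every polynomial rate of growth or decay, and every rigged divisor. For finite Fermi surfaces it relates finite dimensions. Inside spectral bands it relates relative dimensions. We also find all possible values of the excess in the Kha–Kuchment inequality, decide when that inequality holds, and compute the terms of the equality at non-degenerate spectral edges, at Dirac points, and for operators with drift.

## 1. Introduction

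The Riemann–Roch theorem counts meromorphic functions with given zeros and poles, up to the number of solutions of a dual problem. N. Nadirashvili [N] and M. Gromov and M. Shubin [GS] carried it over to elliptic equations. On a non-compact manifold their formula needs two mutually dual conditions at infinity that make the operator and its transpose Fredholm.

Liouville theorems suggest polynomial growth as such a condition. For periodic operators they go back to M. Avellaneda and F.-H. Lin [AL] and J. Moser and M. Struwe [MS]. P. Kuchment and Y. Pinchover [KP] showed that on a co-compact abelian covering the spaces of solutions of given polynomial growth are finite-dimensional exactly when the real Fermi surface is finite.

Kha and Kuchment joined the two theories. In the notation recalled in Section 2, their main result [KK, Theorem 3.6] is
$$\dim L_p(\mu,A,N)-\dim L_{p'}(\mu^{-1},A^*,-N)\ \ge\ \dim V^p_N(A)+\deg_A\mu. \tag{1.1}$$
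It assumes that the real Fermi surface is finite, that the fiber operators $A(k)$ have discrete spectra, that $\|A(k)^{-1}\|$ is integrable, and that
$$p=\infty,\ N\ge0\qquad\text{or}\qquad p<\infty,\ N>d/p. \tag{1.2}$$
They obtain equalities in special cases, including divisors without zeros, empty Fermi surfaces, and $(p,N)=(2,0)$ when $\|A(k)^{-1}\|$ is square integrable.

We remove all these assumptions and replace the inequality by an equality (Theorem 3.1). The dual condition has to change: the norm with exponents $(p',-N)$ is applied to $A^*(v-\varphi_j)$, where $\varphi_j$ are compactly supported approximations of the dual solution $v$. In the standard examples this amounts to an explicit decay rate (Theorem 3.5). In general no decay rate of the form used in (1.1) can replace it (Section 5.4).

Several ingredients are borrowed. The divisors and the passage from a Fredholm alternative to a Riemann–Roch formula come from [GS]. The reduction to finite matrices and the count of Floquet solutions come from [KP]. Detecting divisibility of analytic functions by exponential polynomials is an idea from constant coefficient theory [Ma], and commensurable subspaces appear in Tate's treatment of residues [T]. Theorem 3.5 is a periodic counterpart of the weighted index theory of Lockhart and McOwen [LM]. For operators $-\nabla\cdot a\nabla$, Bella, Giunti and Otto [BGO] developed the duality between growing and decaying solutions and indicated its periodic version.

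Section 2 fixes the notation and Section 3 states the results. They are proved in Section 4, except for technical statements postponed to Section 6. Section 5 treats examples, and Section 7 contains remarks.

## 2. Preliminaries

### 2.1. Periodic operators and growth conditions

Let $X\to M$ be a regular covering of a compact Riemannian manifold with deck group $G=\mathbb Z^d$. Let $A$ be a $G$-periodic elliptic differential operator of order $m\ge1$ with smooth coefficients. Its transpose with respect to the bilinear pairing $\langle f,u\rangle=\int_Xfu$ is $A^*$. We write $\mathcal D=C_c^\infty(X)$, and $\mathcal E'$ for the compactly supported distributions.

A **gauge** consists of linear coordinates $y$ on $\mathbb R^d\supset G$ and positive integers $a_1,\dots,a_d$. We put
$$Q=\sum a_i,\qquad |y|_a=\sum|y_i|^{1/a_i},\qquad \rho=1+|y|_a,\qquad \delta_ty=(t^{a_i}y_i)_i,$$
and use the same notation in the dual coordinates $\xi$. The monomials $y^\alpha$ and $\xi^\alpha$ have weighted degree $a\cdot\alpha$.

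The **standard gauge** $a=(1,\dots,1)$ gives the spaces of [KK] and is meant unless we say otherwise. The lemmas of this section and Theorems 3.1, 3.2(a) and 3.5 hold in every gauge.

Fix a relatively compact open set $\Omega$ whose translates cover $X$. For $1\le p\le\infty$ and $N\in\mathbb R$, let $B^p_N$ be the Banach space of $u\in L^2_{loc}(X)$ with $(\rho(g)^{-N}\|u\|_{L^2(g\Omega)})_g\in\ell^p(G)$. Set
$$\mathcal W=\mathcal W^p_N(A)=\{u\in B^p_N: Au\in\mathcal D\},\qquad V=V^p_N(A)=\{u\in B^p_N:Au=0\}.$$
By interior elliptic estimates, elements of $\mathcal W$ are smooth and satisfy the same bound with $H^m$ in place of $L^2$.

Let $\nu=\nu(p,N)$ be the integer part $[N]$ if $p=\infty$, and the largest integer strictly less than $N-Q/p$ if $p<\infty$. In the standard gauge, (1.2) means $\nu\ge0$.

### 2.2. The dual condition at infinity

For smooth $u,v$ with $Au,A^*v\in\mathcal D$, put
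$$\omega(u,v)=\langle Au,v\rangle-\langle u,A^*v\rangle .$$

**Definition 2.1.** The **dual condition** to $\mathcal W$ is
$$\mathcal W^\dagger=\{v\in C^\infty(X): A^*v\in\mathcal D,\ \ \omega(u,v)=0\text{ for all }u\in\mathcal W\}.$$
We write $V^\dagger=\{v\in\mathcal W^\dagger:A^*v=0\}$.

**Proposition 2.2.** Let $1/p+1/p'=1$.

(a) A smooth $v$ with $A^*v\in\mathcal D$ lies in $\mathcal W^p_N(A)^\dagger$ if and only if there are $\varphi_j\in\mathcal D$ with $\varphi_j\to v$ in $L^2_{loc}$ and $A^*\varphi_j\to A^*v$ in $B^{p'}_{-N}$.

(b) $\mathcal W^{p'}_{-N}(A^*)\subset\mathcal W^p_{N+1}(A)^\dagger\subset\mathcal W^p_N(A)^\dagger$.

This proposition and the two lemmas below are proved in Section 6.

### 2.3. Rigged divisors

A **rigged divisor** [GS] is a tuple $\mu=(D^+,L^+;D^-,L^-)$. Here $D^\pm\subset X$ are disjoint compact nowhere dense sets, and $L^\pm$ are finite-dimensional spaces of distributions supported in $D^\pm$. Its inverse is $\mu^{-1}=(D^-,L^-;D^+,L^+)$.

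Let $\tilde L^+$ consist of the distributions $u$ supported in $D^+$ with $Au\in L^+$. Define $\tilde L^-$ likewise from $D^-$, $A^*$ and $L^-$. These spaces are finite-dimensional by elliptic regularity. The **degree** is
$$\deg_A\mu=(\dim L^+-\dim\tilde L^+)-(\dim L^--\dim\tilde L^-).$$

The space $L_p(\mu,A,N)$ consists of the restrictions to $X\setminus D^+$ of the distributions
$$u\in\mathcal W+\mathcal E'\quad\text{with}\quad Au\in L^+,\quad \langle u,L^-\rangle=0. \tag{2.1}$$
Replacing $(A,\mathcal W,\mu)$ by $(A^*,\mathcal W^\dagger,\mu^{-1})$ defines the **dual space** $L^\dagger(\mu^{-1})$.

For subspaces $L,V$ of one vector space, the **relative dimension** is
$$[L:V]=\dim L/(L\cap V)-\dim V/(L\cap V),$$
provided both terms are finite. It equals $\dim L-\dim V$ for finite-dimensional spaces. We identify smooth functions on $X$ with their restrictions to the dense sets $X\setminus D^\pm$.

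### 2.4. Floquet transform and local models

Fix a smooth $h:X\to\mathbb R^d$ with $h(gx)=h(x)+g$, and put
$$\hat u(k,x)=\sum_gu(gx)e^{-ik\cdot h(gx)},\qquad A(k)=e^{-ik\cdot h}Ae^{ik\cdot h}.$$
The operator $A(k)$ is elliptic on $M$ and polynomial in $k$. Its transpose is $A^*(-k)$. For polynomially bounded $u$, the transform $\hat u$ is a distribution in $k$ with values in functions on $M$, and $\widehat{Au}=A(k)\hat u$.

Let $\mathcal F\subset\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ be the set where $A(k)$ is not invertible. When $A(k)$ has index zero, as under the assumptions of (1.1), this is the **real Fermi surface**.

A **local model** of $A$ at $k_0\in\mathbb R^d$ is a holomorphic matrix $\lambda(k)$, of some size $n_1\times n_2$, such that near $k_0$
$$A(k)=E_1(k)\,(I\oplus\lambda(k))\,E_2(k):H^m(M)\to L^2(M), \tag{2.2}$$
with $E_1,E_2$ holomorphic and invertible.

Models always exist. After splitting off the kernel and a complement of the range of the Fredholm operator $A(k_0)$, one block of $A(k)$ is invertible, and its Schur complement is a model. If $0$ is an isolated eigenvalue of $A(k_0)$, the matrix of $A(k)$ on the range of the Riesz projector is also a model. We also admit (2.2) for the pair $L^2(M)\to H^{-m}(M)$. Then transposition makes $\lambda(-k)^t$ a model of $A^*$ at $-k_0$.

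Let $\mathcal O$ be the ring of holomorphic germs at $k_0$, with maximal ideal $\mathfrak m$. Let $\mathfrak B$ be the space of germs at $k_0$ of distributions $T$ supported in a small ball whose coefficients $\tau_g=\langle T,e^{ig\cdot k}\rangle$ satisfy $\rho^{-N}\tau\in\ell^p(G)$.

**Lemma 2.3.** The space $\mathfrak B$ is stable under multiplication by smooth functions and contains all $C^K$ germs for large $K$. If $\rho^{-N}\tau\in\ell^p$, then
$$\sum_{R\le\rho(g)<2R}|\tau_g|=o(R^{Q+\nu+1}),\qquad R\to\infty. \tag{2.3}$$
A distribution supported at $k_0$ lies in $\mathfrak B$ if and only if it is a combination of the $\partial^\alpha\delta_{k_0}$ with $a\cdot\alpha\le\nu$.

It follows that
$$\mathcal I_{k_0}=\{F\in\mathcal O^{n_1}:F=\lambda T\text{ for some }T\in\mathfrak B^{n_2}\}$$
is an $\mathcal O$-submodule of $\mathcal O^{n_1}$. For $f\in\mathcal D$ and $u\in\mathcal W$, let $F_f$ and $T_u$ be the finite-dimensional components of $E_1^{-1}\hat f$ and $E_2\hat u$.

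**Lemma 2.4.** Choose a model at each $k_0$.

(a) If $u\in\mathcal W$, then $T_u\in\mathfrak B^{n_2}$ and $\lambda T_u=F_{Au}$.

(b) A function $f\in\mathcal D$ lies in $A\mathcal W$ if and only if $F_f\in\mathcal I_{k_0}$ for every $k_0$.

(c) If $\mathcal F$ is finite, then $u\mapsto(T_u)$ identifies $V$ with the direct sum over $\mathcal F$ of the spaces $\{T\in\mathfrak B^{n_2}:\lambda T=0\}$.

(d) The jets of $F_f$ of any finite order at finitely many points of $\mathbb T^d$ can be prescribed arbitrarily by choosing $f\in\mathcal D$.

(e) Let $u\in\mathcal W^p_N(A)$ and $v\in\mathcal W^q_{N'}(A^*)$, with local equations $\lambda T=F$ and $\lambda^tT^*=F^*$ in the variable $k$. Then $\omega(u,v)=(2\pi)^{-d}\int_{\mathbb T^d}\Theta$, where the distribution $\Theta$ equals $F\cdot T^*-T\cdot F^*$ near $k_0$.

## 3. The main results

### 3.1. Arbitrary Fermi surface

**Theorem 3.1.** Let $A$ be any periodic elliptic operator, $1\le p\le\infty$ and $N\in\mathbb R$.

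(a) $A\mathcal W=\{f\in\mathcal D:f\perp V^\dagger\}$ and $A^*\mathcal W^\dagger=\{\psi\in\mathcal D:\psi\perp V\}$.

(b) For every rigged divisor $\mu$, both relative dimensions below are defined, and
$$\big[L_p(\mu,A,N):V^p_N(A)\big]-\big[L^\dagger(\mu^{-1}):V^\dagger\big]=\deg_A\mu. \tag{3.1}$$

### 3.2. Finite Fermi surface

**Theorem 3.2.** Let $\mathcal F$ be finite, $1\le p\le\infty$ and $N\in\mathbb R$.

(a) All four spaces in (3.1) are finite-dimensional. With $\operatorname{ind}_{p,N}A=\dim V-\dim V^\dagger$,
$$\dim L_p(\mu,A,N)-\dim L^\dagger(\mu^{-1})=\operatorname{ind}_{p,N}A+\deg_A\mu. \tag{3.2}$$

(b) As $\mu$ runs over all rigged divisors, the quantity
$$\dim L_p(\mu,A,N)-\dim L_{p'}(\mu^{-1},A^*,-N)-\deg_A\mu$$
takes exactly the integer values in the interval
$$\big[\operatorname{ind}_{p,N}A,\ -\operatorname{ind}_{p',-N}A^*\big].$$
In particular, (1.1) holds for all $\mu$ if and only if $V^\dagger=0$.

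(c) If $d\ge2$, $\mathcal F\ne\emptyset$ and (1.2) holds, this interval has positive length. Thus (1.1) is never an equality for all $\mu$.

The next theorem concerns the condition $V^\dagger=0$. For finite non-empty $\mathcal F$ and $N\ge0$, put
$$J(N)=\int_{\mathbb T^d}\operatorname{dist}(k,\mathcal F)^N\,\|A(k)^{-1}\|\,dk.$$

**Theorem 3.3.** (a) $J(N)$ is finite for all large $N$. If $J(N)<\infty$, then $V^\dagger=0$ for the pair $(\infty,N)$ and for all pairs $(p,N_1)$ with $N_1>N+d/p$.

(b) Let $A$ be self-adjoint and let $0$ be an endpoint of a spectral gap, possibly an infinite one. If $V^\dagger=0$ for $(\infty,N)$, then $J(N_1)<\infty$ for all $N_1>N$. If $N$ is an even integer, then also $J(N)<\infty$.

The case $N=0$ of (a), with Theorem 3.2(b), recovers [KK, Theorem 3.6]. By (b), at a spectral edge the integrability assumption of [KK] is also necessary for (1.1) with $(p,N)=(\infty,0)$.

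### 3.3. Inside the spectrum

**Theorem 3.4.** (a) If $A(k)$ is invertible for at least one $k$, then $V^\dagger=0$ for all large $N$.

(b) Let $A$ be self-adjoint. Suppose that at each point of $\mathcal F$ the eigenvalue $0$ is simple and its band function has non-zero gradient. Then under (1.2), for every $\mu$,
$$\big[L_p(\mu,A,N):V^p_N(A)\big]-\dim L_{p'}(\mu^{-1},A^*,-N)=\deg_A\mu .$$

So at regular energies the dual space of [KK] is the correct one, in contrast with Theorem 3.2(c).

### 3.4. Explicit formulas

Fix any gauge. Call $k_r\in\mathcal F$ **elliptic of type $(m_r,\ell_r)$** if $A$ has an $m_r\times m_r$ model
$$\lambda_r(k_r+\xi)=\lambda_r^0(\xi)+(\text{terms of weighted degree}>\ell_r),$$
where $\lambda_r^0$ is homogeneous of weighted degree $\ell_r$ and invertible for real $\xi\ne0$. Put
$$P_\ell(t)=\#\{\alpha\in\mathbb Z_{\ge0}^d:\ t-\ell<a\cdot\alpha\le t\}.$$

The pair $(p,N)$ is **critical at $k_r$** if $p=\infty$ and $N$ is an integer in $[0,\ell_r-Q]$. In that case let $e_r$ be the rank of the bilinear form
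$$(\Phi,F)\mapsto\int_{1<|\xi|_a<2}\Phi\cdot(\lambda^0_r)^{-1}F\,d\xi$$
on $\mathbb C^{m_r}$-valued homogeneous polynomials of weighted degrees $N$ and $\ell_r-Q-N$. Otherwise let $e_r=0$.

**Theorem 3.5.** Suppose $\mathcal F$ consists of finitely many elliptic points.

(a) For all $p$ and $N$,
$$\operatorname{ind}_{p,N}A=\sum_r\Big(m_rP_{\ell_r}(\nu)-m_rP_{\ell_r}(\ell_r-Q-1-\nu)-e_r\Big).$$

(b) Suppose all $\ell_r$ equal $\ell$. If $(p,N)$ and $(q,N')$ are non-critical and
$$\nu(p,N)+\nu(q,N')=\ell-Q-1,$$
then $\mathcal W^p_N(A)^\dagger=\mathcal W^q_{N'}(A^*)$. Hence $L^\dagger(\mu^{-1})=L_q(\mu^{-1},A^*,N')$ in (3.2).

## 4. Proofs of the main results

We use three classical results.

- **Krull's theorem** [Mt, Theorem 8.10]. Every submodule $\mathcal I\subset\mathcal O^n$ equals $\bigcap_s(\mathcal I+\mathfrak m^s\mathcal O^n)$.
- **The Krein–Šmulian theorem** [S, IV.6.4]. A subspace of the dual of a Fréchet space is weak\* closed if its intersection with the polar of each neighborhood of zero is weak\* closed.
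- **Łojasiewicz's theorems** [Ł]. If $D\not\equiv0$ is real-analytic, then $Dt=1$ locally has a distribution solution $t$. If $k_0$ is an isolated real zero of $D$, then $|D(k)|\ge c|k-k_0|^\kappa$ near $k_0$ for some $c,\kappa>0$. For complex-valued $D$, apply the real case to $D\bar D$.

### 4.1. Proof of Theorem 3.1

**Step 1. The range of $A$.** By definition $A\mathcal W\perp V^\dagger$. Let $f_0\in\mathcal D\setminus A\mathcal W$. By Lemma 2.4(b), $F_{f_0}\notin\mathcal I_{k_0}$ for some $k_0$. By Krull's theorem, $F_{f_0}\notin\mathcal I_{k_0}+\mathfrak m^s\mathcal O^{n_1}$ for some $s$. Choose a linear functional $\Lambda$ that vanishes on this sum and has $\Lambda(F_{f_0})\ne0$.

Since $\Lambda$ depends only on a finite jet, $f\mapsto\Lambda(F_f)$ is a distribution $v$ on $X$. It annihilates $A\mathcal W$, which contains $A\mathcal D$. Hence $A^*v=0$, so $v$ is smooth and lies in $V^\dagger$. As $\langle f_0,v\rangle\ne0$, the first identity in (a) follows.

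A properly supported parametrix gives $\mathcal E'=A\mathcal E'+\mathcal D$. Therefore
$$A(\mathcal W+\mathcal E')=\{f\in\mathcal E':f\perp V^\dagger\}. \tag{4.1}$$

**Step 2. The range of $A^*$.** Clearly $A^*\mathcal W^\dagger\perp V$. Conversely, let $\psi\in\mathcal D$ be orthogonal to $V$.

Put $Y=\{f\in L^2_{comp}(X):f\perp V^\dagger\}$. By (4.1) and elliptic regularity, $Y$ is the image under $A$ of $\{u\in B^p_N:Au\in L^2_{comp}\}$. Thus $\Lambda(Au)=\langle u,\psi\rangle$ is a well-defined functional on $Y$.

For compact $K\subset X$, let $L^2_K$ denote the $L^2$ functions supported in $K$. The space $\{u\in B^p_N:Au\in L^2_K\}$ is complete in the graph norm, and $A$ maps it onto the closed subspace $Y\cap L^2_K$. By the open mapping theorem, $\Lambda$ is bounded on $Y\cap L^2_K$. So $\ker\Lambda\cap L_K^2$ is norm closed, and hence weakly closed.

The space $L^2_{comp}$ is the dual of the Fréchet space $L^2_{loc}$, and the polar of any neighborhood of zero is a bounded subset of some $L^2_K$. By the Krein–Šmulian theorem, $\ker\Lambda$ is weak\* closed. The Hahn–Banach theorem now gives $v\in L^2_{loc}$ with $\Lambda=\langle\cdot,v\rangle$ on $Y$. In particular,
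$$\langle Au,v\rangle=\langle u,\psi\rangle\qquad(u\in\mathcal W).$$
Taking $u\in\mathcal D$ shows that $A^*v=\psi$. Then $v$ is smooth and belongs to $\mathcal W^\dagger$. This proves (a), and the analog of (4.1) for $A^*$ follows as before.

**Step 3. Counting.** Let $L_0^+=\{f\in L^+:f\perp V^\dagger\}$ and $L_0^-=\{\psi\in L^-:\psi\perp V\}$. Steps 1 and 2 give linear maps
$$R:L_0^+\to\mathcal W+\mathcal E',\qquad R^\dagger:L_0^-\to\mathcal W^\dagger+\mathcal E'$$
with $ARf=f$ and $A^*R^\dagger\psi=\psi$. They satisfy
$$\langle Rf,\psi\rangle=\langle f,R^\dagger\psi\rangle. \tag{4.2}$$
Indeed, split $Rf$ and $R^\dagger\psi$ by cutoffs with disjoint supports that equal $1$ near $D^+$ and $D^-$ respectively. The remaining parts lie in $\mathcal W$ and $\mathcal W^\dagger$, where $\omega=0$. The other terms allow integration by parts, because one factor is compactly supported and the other is smooth near its support.

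By (4.2), there is a bilinear form $b$ on $L^+\times L^-$ that equals $\langle Rf,\psi\rangle$ when $f\in L_0^+$ and $\langle f,R^\dagger\psi\rangle$ when $\psi\in L_0^-$. Put
$$V_0=\{u\in V:u\perp L^-\}=V\cap L_p(\mu,A,N),$$
$$V_0^\dagger=\{v\in V^\dagger:v\perp L^+\}=V^\dagger\cap L^\dagger(\mu^{-1}).$$
The spaces $(V/V_0)\oplus L^+$ and $(V^\dagger/V_0^\dagger)\oplus L^-$ are finite-dimensional. Pair them by
$$\big((u,f),(v,\psi)\big)\mapsto\langle u,\psi\rangle+\langle f,v\rangle+b(f,\psi).$$

A pair $(u,f)$ is in the left kernel exactly when $f\in L_0^+$ and $u+Rf\perp L^-$. So the left kernel is the space (2.1) modulo $V_0$. Restriction of (2.1) to $X\setminus D^+$ has kernel $\tilde L^+$, which meets $V_0$ trivially. The left kernel therefore has dimension
$$\dim\tilde L^++\dim L_p(\mu,A,N)/V_0.$$
Likewise the right kernel has dimension $\dim\tilde L^-+\dim L^\dagger(\mu^{-1})/V_0^\dagger$. The difference of these two numbers equals the difference of the dimensions of the paired spaces. This is (3.1). ∎

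### 4.2. Proof of Theorem 3.2

**(a)** Let $\lambda_r$ be a model at $k_r\in\mathcal F$. It is square, of some size $m_r$, and invertible at nearby real points other than $k_r$. Solutions of $\lambda_rT=0$ are thus supported at $k_r$.

Let $\mathfrak m_j$ be the ideal of germs of weighted order at least $j$, with $\mathfrak m_j=\mathcal O$ for $j\le0$. Lemmas 2.3 and 2.4(c) give
$$\dim V=\sum_r\dim\mathcal O^{m_r}/(\lambda_r^t\mathcal O^{m_r}+\mathfrak m_{\nu+1}\mathcal O^{m_r})<\infty. \tag{4.3}$$

By Łojasiewicz's inequality, every derivative of $\lambda_r^{-1}$ has at most a power singularity at $k_r$. Given $K$, we therefore have $\lambda_r^{-1}F\in C^K$ for all $F\in\mathfrak m^s\mathcal O^{m_r}$ once $s$ is large. Hence $\mathcal I_{k_r}\supset\mathfrak m^s\mathcal O^{m_r}$. Theorem 3.1(a) and Lemma 2.4(b),(d) now give
$$\dim V^\dagger=\dim\mathcal D/A\mathcal W=\sum_r\dim\mathcal O^{m_r}/\mathcal I_{k_r}<\infty. \tag{4.4}$$
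So (3.1) becomes (3.2).

We record two consequences. The maps $A:\mathcal W\to\mathcal D$ and $A^*:\mathcal W^\dagger\to\mathcal D$ have indices $\operatorname{ind}_{p,N}A$ and $-\operatorname{ind}_{p,N}A$. Also, if an operator has finite index on two nested domains $\mathcal W_1\subset\mathcal W_2$, then
$$\dim\mathcal W_2/\mathcal W_1=\text{the difference of the two indices}. \tag{4.5}$$

**(b)** For any pair $(q,N')$ put
$$\chi(\mu)=\dim L_p(\mu,A,N)-\dim L_q(\mu^{-1},A^*,N')-\deg_A\mu .$$
Choose a finite set on which no non-zero element of $V^\dagger+V^q_{N'}(A^*)$ vanishes identically. Let $L^+$ be spanned by the Dirac measures at its points, and let $D^-=\emptyset$. Then $L^\dagger(\mu^{-1})$ and $L_q(\mu^{-1},A^*,N')$ are both zero, so $\chi(\mu)=\operatorname{ind}_{p,N}A$. Exchanging the roles of $A$ and $A^*$, we conclude that
$$\chi\text{ takes both values }\operatorname{ind}_{p,N}A\text{ and }-\operatorname{ind}_{q,N'}A^*. \tag{4.6}$$

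Now let $(q,N')=(p',-N)$. Proposition 2.2(b) and (3.2) give $\chi\ge\operatorname{ind}_{p,N}A$. Symmetrically, $\chi\le-\operatorname{ind}_{p',-N}A^*$.

Adding one simple pole raises the degree by $1$. It raises the first dimension in $\chi$ by $0$ or $1$ and lowers the second by $0$ or $1$. So $\chi$ changes by at most $1$, and the same holds for a simple zero. The two extremal divisors are joined through the trivial divisor by such steps. Hence all intermediate values occur.

**(c)** Let $\mathcal M=\mathcal O^{m_r}/\lambda_r^t\mathcal O^{m_r}$. If $V^p_{N+1}(A)=V^p_N(A)$, then (4.3) gives $\mathfrak m^{\nu+1}\mathcal M=\mathfrak m^{\nu+2}\mathcal M$. By Nakayama's lemma, $\mathfrak m^{\nu+1}\mathcal M=0$. Then $\lambda_r^t(k)$ is onto at all nearby complex points $k\ne k_r$, so $\det\lambda_r$ has an isolated complex zero. This is impossible for $d\ge2$.

Hence (4.5) and Proposition 2.2(b) give
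$$\operatorname{ind}_{p,N}A<\operatorname{ind}_{p,N+1}A\le-\operatorname{ind}_{p',-N}A^*.\qquad∎$$

### 4.3. Proof of Theorem 3.3

In local arguments we drop the index $r$ from $\lambda_r$ and use $\xi=k-k_r$. We fix a radially non-increasing cutoff $\theta$ with small support, equal to $1$ near $0$. Near $k_r$ we have $\|A(k)^{-1}\|\asymp\|\lambda^{-1}\|$. By (4.4), $V^\dagger=0$ means that $\mathcal I_{k_r}=\mathcal O^{m_r}$ for every $r$.

**(a)** Finiteness for large $N$ follows from Łojasiewicz's inequality. Suppose $J(N)<\infty$, and let $F\in\mathcal O^{m_r}$. Let $\Pi\varphi$ be the sum of the Taylor terms of $\varphi$ at $0$ of degree less than $N$. Define
$$\langle T_0,\varphi\rangle=\int\theta\,\lambda^{-1}F\cdot(\varphi-\Pi\varphi)\,d\xi .$$
Since $|e^{ig\cdot\xi}-\Pi e^{ig\cdot\xi}|\lesssim\rho(g)^N|\xi|^N$, we have $T_0\in\mathfrak B^{m_r}$ for the pair $(\infty,N)$.

Near $0$, the distribution $F-\lambda T_0$ vanishes on every $\varphi$ with $\Pi(\lambda^t\varphi)=0$. It therefore has the form $\varphi\mapsto\langle T_1,\lambda^t\varphi\rangle$, where $T_1$ is supported at $0$ and has order less than $N$. Thus $F=\lambda(T_0+T_1)\in\mathcal I_{k_r}$. The remaining pairs are covered by the inclusion $B^\infty_N\subset B^p_{N_1}$.

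**(b)** Take the model given by an analytic frame of the range of the Riesz projector that is orthonormal for real $k$. It is Hermitian, and after a change of sign it is positive definite for small real $\xi\ne0$.

If $V^\dagger=0$, there is a matrix $T$ with entries in $\mathfrak B$ and $\lambda T=I$. Off the origin, $\operatorname{tr}T=\operatorname{tr}\lambda^{-1}\ge\|\lambda^{-1}\|$. For fixed $\varphi\in C_c^\infty(\mathbb R^d)$ with Fourier transform $\check\varphi$, Parseval's identity gives
$$|\langle\operatorname{tr}T,\varphi(t\,\cdot)\rangle|\lesssim\sum_g\rho(g)^Nt^{-d}|\check\varphi(-g/t)|\lesssim t^N\qquad(t\to\infty). \tag{4.7}$$
Taking $\varphi\ge0$ supported in an annulus, we get $\int_{1<t|\xi|<2}\|\lambda^{-1}\|\lesssim t^N$. Summation over dyadic $t$ yields $J(N_1)<\infty$ for $N_1>N$.

If $N$ is even, then $\varphi=|\xi|^N\theta$ is smooth. By (4.7), $\operatorname{tr}T$ is uniformly bounded on the non-negative functions
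$$\varphi(\xi)-t^{-N}\varphi(t\xi)=|\xi|^N(\theta(\xi)-\theta(t\xi)).$$
Monotone convergence gives $J(N)<\infty$. ∎

### 4.4. Proof of Theorem 3.4

**(a)** By the analytic Fredholm theorem, every model is square with $\det\lambda\not\equiv0$. Łojasiewicz's theorem gives a local distribution $t$ with $t\det\lambda=1$. Then $T=t\operatorname{adj}(\lambda)F$ solves $\lambda T=F$.

Finitely many such neighborhoods cover $\mathbb T^d$, and each $t$ has finite order. So all these distributions lie in $\mathfrak B$ for large $N$. Lemma 2.4(b) gives $A\mathcal W=\mathcal D$, that is, $V^\dagger=0$.

**(b)** After renumbering the coordinates and absorbing a non-vanishing factor, the model at a point of $\mathcal F$ is $\lambda=k_1-\phi(k_2,\dots,k_d)$, with $\phi$ real for real arguments. The Fourier transform of $(s+i0)^{-1}$ is bounded. Integrating first in $k_1$, we see that a cutoff of $(\lambda+i0)^{-1}$ has bounded coefficients. So it lies in $\mathfrak B$ under (1.2), and $V^\dagger=0$.

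Let $v\in\mathcal W^\dagger$ and $\psi=A^*v$. For real $k$ with $\lambda(k)=0$, the Bloch solution $e^{ik\cdot h}E_2(k)^{-1}(0,1)$ lies in $V$ and is therefore orthogonal to $\psi$. This says that the local right-hand side $F^*$ of $\psi$ vanishes on the real hypersurface $\lambda=0$. Hence $F^*/\lambda$ is holomorphic.

By Lemma 2.4(b), $\psi=A^*v_0$ for some $v_0\in\mathcal W^{p'}_{-N}(A^*)$. By Proposition 2.2(b), $v-v_0\in V^\dagger=0$. Thus $\mathcal W^\dagger=\mathcal W^{p'}_{-N}(A^*)$, and (3.1) is the asserted formula. ∎

### 4.5. Proof of Theorem 3.5

Work at one point of type $(n,\ell)$, and put $\nu'=\ell-Q-1-\nu$. Multiplication by $\lambda$ or $\lambda^t$ raises the weighted order of a germ by exactly $\ell$. Hence
$$\dim\mathcal O^n/(\lambda\mathcal O^n+\mathfrak m_{s+1}\mathcal O^n)=nP_\ell(s), \tag{4.8}$$
and likewise for $\lambda^t$. By (4.3), the point contributes $nP_\ell(\nu)$ to $\dim V$. We now find $\mathcal I=\mathcal I_{k_r}$.

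**Step 1. $\mathcal I\subset\lambda\mathcal O^n+\mathfrak m_{\nu'+1}\mathcal O^n$.** Let $F=\lambda T$ with $T\in\mathfrak B^n$. Suppose that the lowest homogeneous part $F_j$ of $F$ has degree $j\le\nu'$.

Fix an integer $K>|Q+\nu+1|$. Let $\varphi=\partial^\alpha\eta$, where $|\alpha|\ge K$ and $\eta\in C_c^\infty(\mathbb R^d\setminus0;\mathbb C^n)$. Then $|\check\varphi(y)|\lesssim\min(|y|_a^K,|y|_a^{-K})$. Parseval's identity and (2.3) give
$$|\langle T,\varphi\circ\delta_t\rangle|\lesssim t^{-Q}\sum_{R=1,2,4,\dots}\varepsilon_RR^{Q+\nu+1}\min\big((R/t)^K,(t/R)^K\big)=o(t^{\nu+1}),$$
where $\varepsilon_R\to0$. On the other hand, $T=\lambda^{-1}F$ off the origin, so
$$\langle T,\varphi\circ\delta_t\rangle=t^{\ell-Q-j}\Big(\int\varphi\cdot(\lambda^0)^{-1}F_j\,d\xi+o(1)\Big).$$

Since $\ell-Q-j\ge\nu+1$, the integral vanishes. Thus all derivatives of order at least $K$ of the rational function $(\lambda^0)^{-1}F_j$ vanish, and this function is a polynomial $\Phi$. Replacing $(T,F)$ by $(T-\Phi,F-\lambda\Phi)$ raises the order of $F$. Iteration proves the claim.

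**Step 2. Construction of solutions.** Let
$$\sigma=\min(\nu,\ell-Q),\qquad j=\ell-Q-\sigma=\max(\nu'+1,0),$$
and let $F\in\mathfrak m_j\mathcal O^n$. Let $\Pi$ now denote the Taylor polynomial of weighted degree at most $\sigma$, with $\Pi=0$ if $\sigma<0$. Since $|\lambda^{-1}F|\lesssim|\xi|_a^{-Q-\sigma}$, the formula
$$\langle T^0,\varphi\rangle=\int\theta\,\lambda^{-1}F\cdot(\varphi-\Pi\varphi)\,d\xi \tag{4.9}$$
defines a distribution. As $\sigma<\ell$, we have $\Pi(\lambda^t\varphi)=0$. Hence $\lambda T^0=F$ near $0$.

Put $\theta_0=\theta-\theta\circ\delta_2$. For $s=0,1,\dots$, the functions
$$S_s=2^{-s(Q+\sigma)}\,\theta_0\cdot(\lambda^{-1}F)\circ\delta_{2^{-s}}$$
equal $\theta_0(\lambda^0)^{-1}F_j+O(2^{-s})$ in $C_c^\infty$. With $\check S_s(y)=\int S_se^{iy\cdot\xi}d\xi$, a dyadic decomposition of (4.9) gives
$$\langle T^0,e^{iy\cdot\xi}\rangle=\sum_{s\ge0}2^{s\sigma}(\check S_s-\Pi\check S_s)(\delta_{2^{-s}}y).$$

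We estimate the terms as follows.

- For $2^s\ge\rho(y)$, the term is $O(2^{s\sigma}(2^{-s}\rho)^{\sigma+1})$ if $\sigma\ge0$, and $O(2^{s\sigma})$ if $\sigma<0$. These terms sum to $O(\rho^\sigma)$.
- For $2^s<\rho(y)$, the rapidly decreasing functions $\check S_s$ contribute $O(\rho^\sigma)$ in total. So do the Taylor terms of degree less than $\sigma$.
- For $2^s<\rho(y)$, each Taylor term of degree $\sigma$ is independent of $s$ up to $O(2^{-s}\rho^\sigma)$.

Consequently
$$\langle T^0,e^{iy\cdot\xi}\rangle=-\log_2\rho(y)\sum_{a\cdot\alpha=\sigma}c_\alpha\frac{(iy)^\alpha}{\alpha!}+O(\rho(y)^\sigma), \tag{4.10}$$
where
$$c_\alpha=\int\theta_0\,\xi^\alpha(\lambda^0)^{-1}F_j\,d\xi=\int_{1<|\xi|_a<2}\xi^\alpha(\lambda^0)^{-1}F_j\,d\xi.$$
The last two integrals agree because $\xi^\alpha(\lambda^0)^{-1}F_j$ is homogeneous of degree $-Q$.

**Step 3. The index.** In the non-critical case, (4.10) shows that $T^0\in\mathfrak B^n$. Indeed, either $\sigma<0$ and there is no logarithm, or $\sigma<N-Q/p$. With Step 1 this gives
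$$\mathcal I=\lambda\mathcal O^n+\mathfrak m_{\nu'+1}\mathcal O^n. \tag{4.11}$$

In the critical case $\sigma=\nu=N$ and $j=\nu'+1<\ell$, so Step 1 gives $\mathcal I\subset\mathfrak m_j\mathcal O^n$. Any solution of $\lambda T=F$ differs from $T^0$ by a distribution supported at $0$. This adds a polynomial to (4.10), which cannot cancel a non-zero logarithmic term. Thus $F\in\mathcal I$ exactly when all $c_\alpha$ vanish. These are $e_r$ independent conditions.

In both cases $\dim\mathcal O^n/\mathcal I=nP_\ell(\nu')+e_r$ by (4.8). With (4.4) this proves (a).

**Step 4. The dual condition.** Let $u\in\mathcal W^p_N(A)$ and $v\in\mathcal W^q_{N'}(A^*)$. The distribution $\Theta=F\cdot T^*-T\cdot F^*$ of Lemma 2.4(e) vanishes off $\mathcal F$, where the model can be taken empty.

At a point of $\mathcal F$, subtracting a holomorphic vector from $T$ or $T^*$ does not change $\Theta$. By (4.11) for $A$ and for $A^*$, we may therefore assume
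$$F\in\mathfrak m_{\nu'+1}\mathcal O^n,\qquad F^*\in\mathfrak m_{\nu+1}\mathcal O^n.$$
By Lemma 2.3, $T-T^0$ involves only the $\partial^\alpha\delta_0$ with $a\cdot\alpha\le\nu$, so it is annihilated by $F^*$. Also $\Pi(F^*\varphi)=0$ for every scalar test function $\varphi$. By (4.9), $T\cdot F^*$ is the integrable function $F^*\cdot\lambda^{-1}F$. Symmetrically, $F\cdot T^*$ is the same function. Hence $\Theta=0$ and $\omega(u,v)=0$.

We have shown that $\mathcal W^q_{N'}(A^*)\subset\mathcal W^\dagger$. By (a), the index of $A^*$ on both domains is $-\operatorname{ind}_{p,N}A$. They coincide by (4.5). ∎

## 5. Specific examples

In the standard gauge, $h_{d,t}=P_2(t)$ is the dimension of the harmonic polynomials of degree at most $t$, and $c_{d,t}=P_1(t)$ is the number of monomials of degree $t$. Let $b$ be the number of points of $\mathcal F$.

### 5.1. Spectral edges

Let $0$ be a spectral edge of a self-adjoint operator, attained at simple non-degenerate extrema. See [TY] for the genericity of this situation for Schrödinger operators. The points of $\mathcal F$ have type $(1,2)$. Under (1.2), Theorem 3.5 gives
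$$\dim L_p(\mu,A,N)-\dim L_\infty(\mu^{-1},A^*,1-d-\nu)=b\,h_{d,\nu}+\deg_A\mu .$$
This holds for $d\ge3$, and for $d=2$ unless $(p,N)=(\infty,0)$.

For $d=2$ and bounded solutions, the formula is
$$\dim L_\infty(\mu,A,0)-\dim L_\infty(\mu^{-1},A^*,0)=\deg_A\mu .$$
Indeed, here $e_r=1$, so $\operatorname{ind}_{\infty,0}A=0$, while $\operatorname{ind}_{\infty,-1}A=-b$. By (4.5), $\mathcal W^\infty_0=V^\infty_0\oplus\mathcal W^\infty_{-1}$ for both $A$ and $A^*$. The form $\omega$ vanishes on pairs of global solutions, and Theorem 3.5(b) shows that $\mathcal W^\infty_{1/2}$ and $\mathcal W^\infty_{-1}$ are dual. Hence $\mathcal W^\infty_0(A^*)\subset\mathcal W^\infty_0(A)^\dagger$, and (4.5) gives equality.

For $d=2$, the integrability assumption of [KK] fails at every spectral edge, since a semidefinite model is $O(|\xi|^2)$. Filonov and Kachkovskiy [FK] proved that the global extrema of band functions of periodic Schrödinger operators in $\mathbb R^2$ are isolated. Thus (3.2) holds at every spectral edge of every such operator with smooth potential, degenerate or not.

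For non-degenerate edges with $d\ge3$, $p=\infty$ and $N\ge0$, Theorem 3.2(b) shows that the difference between the two sides of (1.1) takes exactly the values
$$0,\ 1,\ \dots,\ b\,(h_{d,[N]+2}-h_{d,[N]}).$$
For bounded harmonic functions in $\mathbb R^3$ the maximum is $8$.

This corrects [KK, Proposition 3.16], which asserts that the difference is unbounded for the Laplacian. The argument there shows that individual dipole potentials are not integrable at infinity. Their linear combinations can be integrable, however.

### 5.2. Dirac points

A Dirac point, understood as a double eigenvalue whose model has a linear part invertible for real $\xi\ne0$, has type $(2,1)$. Suppose $\mathcal F$ consists of such points and $d\ge2$. Under (1.2),
$$\dim L_p(\mu,A,N)-\dim L_\infty(\mu^{-1},A^*,-d-\nu)=2b\,c_{d,\nu}+\deg_A\mu .$$

### 5.3. Operators with drift

Let $d\ge2$ and $\mathcal F=\{0\}$, with the scalar model
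$$\lambda=i\beta\cdot k+q(k)+O(|k|^3),$$
where $0\ne\beta\in\mathbb R^d$ and $q$ is a positive definite quadratic form. This is the case of non-zero drift in [KK, Section 5.2].

Take coordinates with $\xi_1=\beta\cdot k$ and the gauge $a=(2,1,\dots,1)$. The point then has type $(1,2)$, and
$$Q=d+1,\qquad \rho(g)\asymp1+|g|^{1/2}+\operatorname{dist}(g,\mathbb R\beta).$$

For an integer $N\ge0$, the space $\mathcal W^\infty_N$ in this gauge is contained in the standard one. By (4.11), $A$ maps both onto $\mathcal D$. By (4.3), both kernels have dimension $c_{d,N}$. So the two spaces coincide. For the standard growth condition we obtain
$$\dim L_\infty(\mu,A,N)-\dim L^\dagger(\mu^{-1})=c_{d,N}+\deg_A\mu,$$
and the dual condition is $\|v\|_{L^2(g\Omega)}=O(\rho(g)^{-d-N})$.

### 5.4. An operator whose dual condition is not a decay rate

Let $d\ge5$, and let $A$ be the operator on $\mathbb R^d$ with symbol $|\xi|^2|\xi-(1,0,\dots,0)|^4$. It satisfies all the assumptions of (1.1). Its Fermi surface has two points, of types $(1,2)$ and $(1,4)$, and $\operatorname{ind}_{\infty,0}A=2$.

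For any $(q,N')$, put $j=1-d-\nu(q,N')$. By Theorem 3.5(a), the number $-\operatorname{ind}_{q,N'}A^*$ is at most $0$ if $j\le-3$, equals $1$ if $j=-2$, and is at least $d+1$ if $j\ge-1$. It never equals $2$. By (4.6), there is no pair $(q,N')$ for which
$$\dim L_\infty(\mu,A,0)-\dim L_q(\mu^{-1},A^*,N')-\deg_A\mu$$
is independent of $\mu$.

## 6. Proofs of the auxiliary statements

### 6.1. Proof of Proposition 2.2

(a) Let $B_*$ be the closure of $\mathcal D$ in $B^{p'}_{-N}$. Its dual is $B^p_N$ for every $p\in[1,\infty]$. The continuous functionals on $L^2_{loc}\times B_*$ that vanish on the graph $\{(\varphi,A^*\varphi):\varphi\in\mathcal D\}$ are therefore
$$(v,\psi)\mapsto\langle Au,v\rangle-\langle u,\psi\rangle,\qquad u\in B^p_N,\quad Au\in L^2_{comp}.$$
Each such $u$ lies in $\mathcal W+\mathcal E'$, and its compactly supported part contributes zero at $(v,A^*v)$. By the Hahn–Banach theorem, $(v,A^*v)$ is in the closure of the graph exactly when $v\in\mathcal W^\dagger$.

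(b) Let $u\in\mathcal W^p_{N+1}(A)$, $v\in\mathcal W^{p'}_{-N}(A^*)$ and $\theta_R=\theta(h/R)$. For large $R$, integration by parts gives $\omega(u,v)=-\langle[A,\theta_R]u,v\rangle$. The coefficients of the commutator are $O(1/R)$ and are supported where $|h|\asymp R$. Thus
$$|\omega(u,v)|\lesssim\sum_{|g|\asymp R}\rho(g)^{-N-1}\|u\|_{H^m(g\Omega)}\cdot\rho(g)^N\|v\|_{L^2(g\Omega)}.$$
The full series converges by Hölder's inequality, so the right side tends to zero. The second inclusion is obvious. ∎

### 6.2. Proof of Lemma 2.3

Multiplication by a smooth function with small support convolves the coefficients with a rapidly decreasing sequence. This preserves the weighted $\ell^p$ space, since $\rho(g+g')\le\rho(g)\rho(g')$ and $\rho$ is polynomially bounded. The same argument applies to Hilbert-valued distributions and operator-valued multipliers. Coefficients of $C^K$ functions are $O(|g|^{-K})$, so such germs lie in $\mathfrak B$ for large $K$.

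The shell in (2.3) contains $O(R^Q)$ lattice points. By Hölder's inequality, the sum is at most $CR^{Q+N-Q/p}$ times the $\ell^p$ norm of $\rho^{-N}\tau$ on the shell. If $p<\infty$, this norm tends to zero and $N-Q/p\le\nu+1$. If $p=\infty$, then $N<\nu+1$. This proves (2.3).

For a distribution supported at $k_0$, the sequence $e^{-ig\cdot k_0}\tau_g$ is a polynomial. If its weighted degree is $s$, then comparison with Riemann sums shows that the shell sums are comparable to $R^{Q+s}$. So (2.3) forces $s\le\nu$. Conversely, $\rho^{\nu-N}\in\ell^p$. ∎

### 6.3. Proof of Lemma 2.4

For a cutoff $\chi$ with small support, put $\check\chi(y)=\int\chi e^{iy\cdot k}dk$.

(a) The coefficient of $\chi\hat u$ with index $\gamma$ is $\sum_gu(gx)\check\chi(\gamma-h(gx))$. For every $K$, its $H^m(M)$ norm is at most
$$C_K\sum_g(1+|\gamma-g|)^{-K}\|u\|_{H^m(g\Omega)}.$$
So $\hat u$ lies in the $H^m(M)$-valued version of $\mathfrak B$. Now apply $E_2$ and use (2.2).

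(b) Necessity follows from (a). Conversely, write $E_1^{-1}\hat f=(f_1,F_f)$ and $F_f=\lambda T$. Then $U=E_2^{-1}(f_1,T)$ solves $A(k)U=\hat f$ near $k_0$ and lies in the $L^2(M)$-valued version of $\mathfrak B$.

Take a finite partition of unity $\{\chi_j\}$ on $\mathbb T^d$ subordinate to these neighborhoods, lift each $\chi_j$ to $\mathbb R^d$, and set
$$u(x)=(2\pi)^{-d}\sum_j\int\chi_j(k)U_j(k,x)e^{ik\cdot h(x)}\,dk. \tag{6.1}$$
Fourier inversion gives $Au=f$. Let $c_\gamma$ be the coefficients of $\chi_jU_j$, and let $\chi=1$ near $\operatorname{supp}\chi_j$. The $j$-th term of (6.1) is a constant multiple of $\sum_\gamma c_\gamma(x)\check\chi(h(x)-\gamma)$. It belongs to $B^p_N$ by the same convolution estimate. Hence $u\in\mathcal W$.

(c) For $u\in V$, the transform $\hat u$ vanishes off $\mathcal F$ and equals $E_2^{-1}(0,T_u)$ near each point of $\mathcal F$. This gives injectivity. Conversely, a solution of $\lambda T=0$ is supported at a point. Formula (6.1) with $U=E_2^{-1}(0,T)$ produces an element of $V$, and by Poisson summation it has the prescribed local data.

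(d) The map $f\mapsto\hat f(k_0)$ takes $\mathcal D$ onto $C^\infty(M)$, which is dense in the target space of (2.2). So $F_f(k_0)$ takes every value in $\mathbb C^{n_1}$. Linear combinations of translates of $f$ multiply $F_f$ by arbitrary trigonometric polynomials. These have arbitrary finite jets at finitely many points of $\mathbb T^d$.

(e) Parseval's identity gives the formula with
$$\Theta=\langle\widehat{Au}(k),\hat v(-k)\rangle_M-\langle\hat u(k),\widehat{A^*v}(-k)\rangle_M .$$
Write $E_2\hat u=(u_1,T)$ and $E_1^t\hat v(-k)=(v_1,T^*)$. Then
$$E_1^{-1}\widehat{Au}=(u_1,F),\qquad (E_2^t)^{-1}\widehat{A^*v}(-k)=(v_1,F^*).$$
In particular, $u_1$ and $v_1$ are holomorphic. The two terms $\langle u_1,v_1\rangle$ cancel, leaving $F\cdot T^*-T\cdot F^*$. ∎

## 7. Final remarks

- The proof of Theorem 3.1 allows rectangular models and applies unchanged to elliptic operators between vector bundles lifted from $M$. It therefore covers $\bar\partial$ on abelian coverings of compact Riemann surfaces. This is the one-dimensional case of a question left aside in [KK].
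- For every finite Fermi surface, (4.3) and (4.4) express the index as a sum of local invariants of the matrices $\lambda_r$. We have evaluated them in closed form only at elliptic points.
- Periodic divisors and non-abelian coverings are not treated here.
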